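# The difference-Ramsey theorem for arbitrary filters, and van der Corput filters without triangles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tserunyan proved a Ramsey theorem for infinitely differentiable subsets of a semigroup carrying a ∂-filter, and deduced a van der Corput lemma. We prove a hypergraph Ramsey theorem for all filters that contains hers. On countable left cancellative semigroups its hypothesis is necessary and sufficient, for each clique size separately. We also characterize the van der Corput property and show that it is strictly weaker than the difference-Ramsey property. There is a Borel van der Corput filter on ℕ for which a graph containing almost all pairs (g, g+h) is triangle-free on a large set.

## 1. Introduction

### Notation

Let $\mathcal F$ be a proper filter on a semigroup $G$. A set is *large* if it lies in $\mathcal F$, *small* if its complement is large, and *positive* if it is not small. The quantifiers $\forall^{\mathcal F}$ and $\exists^{\mathcal F}$ mean "for a large set of" and "for a positive set of". Put $\mathbb N=\{1,2,\dots\}$, $Ah^{-1}=\{g:gh\in A\}$ and $\partial_hA=A\cap Ah^{-1}$.

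A graph $E\subseteq G^2$ is *dense* if $\forall^{\mathcal F}h\,\forall^{\mathcal F}g\ E(g,gh)$. A *clique* of a relation $R\subseteq G^{k+1}$ is a finite sequence all of whose subsequences of length $k+1$ lie in $R$. Define
$$\omega(A)=\sup\{m:\text{every dense graph has a clique of length } m\text{ in }A\},$$
and call $A$ *Ramsey* if $\omega(A)=\infty$.

A bounded family $(e_g)_{g\in G}$ in a Hilbert space is *admissible* if
$$\lim_{h\to\mathcal F}\limsup_{g\to\mathcal F}|\langle e_g,e_{gh}\rangle|=0 .$$
The filter has the *van der Corput property* if every admissible family tends weakly to $0$ along $\mathcal F$. In [T] the inner limit is assumed to exist, but the proofs there use only the condition above. In our explicit counterexamples the inner limit exists and is $0$ for a large set of $h$.

### Previous results

Van der Corput lemmas were proved by Furstenberg [F] for the density filter and for $\mathrm{IP}^*$, and by Bergelson and McCutcheon [BM] for idempotent ultrafilters. Tserunyan [T] asked which filters have the van der Corput and difference-Ramsey properties, and unified these results as follows.

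A set is *0-differentiable* if it is positive. It is *$n$-differentiable* if $\partial_hA$ is $(n-1)$-differentiable for a positive set of $h$, and *∞-differentiable* if it is $n$-differentiable for all $n$.

Every set $D$ is *absolutely 0-thick* for $A$. It is *absolutely $n$-thick* for $A$ if, for every $n$-differentiable $\tilde A$ with $A\triangle\tilde A$ small, there is a positive set of $h\in D$ such that $\partial_h\tilde A$ is $(n-1)$-differentiable and $\partial_hD$ is absolutely $(n-1)$-thick for $\partial_h\tilde A$. A *∂-filter* satisfies, for all $n$:

- **(∂1)** modifying a set by a small set does not affect $n$-differentiability;
- **(∂2)** every large set is absolutely $n$-thick for every set.

**Theorem** ([T, Theorem 6.1]). *For a ∂-filter, every ∞-differentiable set is Ramsey.*

She deduced the van der Corput lemma for ∂-filters, for those families whose level sets $\{g:|\langle e_g,f\rangle|\ge\eta\}$ are all small or ∞-differentiable [T, Corollary 6.2]. To my knowledge these remain the most general results on the two questions, and no converse has been proved.

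### New results

For $\mathbf h=(h_1,\dots,h_n)$ and $0\le i<j\le n$, put $h_{j,i}=h_jh_{j-1}\cdots h_{i+1}$. Call $\mathbf h$ an *$H$-string* if every $h_{j,i}$ lies in $H$. A *path with steps $\mathbf h$* is a sequence $(x_n,\dots,x_0)$ with $x_{i-1}=x_ih_i$. It starts at $x_n$, and $x_jh_{j,i}=x_i$.

**Definition.** A set $A$ is *$n$-linked* if
$$\forall H\in\mathcal F\ \ \exists h_1\ \forall B_1\in\mathcal F\ \cdots\ \exists h_n\ \forall B_n\in\mathcal F$$
the tuple $\mathbf h$ is an $H$-string, and some path in $A$ with steps $\mathbf h$ has $x_i\in B_i$ for $1\le i\le n$.

We view this as a finite game. Player I chooses the $h_i$, and player II chooses $H$ and the $B_i$.

A relation $R\subseteq G^{k+1}$, $k\geq 1$, is *dense* if there is a large $H$ such that, for every $H$-string of length $k$, the path with those steps lies in $R$ for a large set of starting points. For $k=1$ this is the previous notion.

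**Theorem A.** *Let $\mathcal F$ be any filter on any semigroup $G$, let $A\subseteq G$, and let $n\ge1$.*

1. *If $A$ is $n$-linked, then any finitely many dense relations have a common clique of length $n+1$ in $A$.*
2. *If $G$ is countable and left cancellative, then $\omega(A)\ge n+1$ if and only if $A$ is $n$-linked.*
3. *If $\mathcal F$ is a ∂-filter, then every $n$-differentiable set is $n$-linked.*

Parts 1 and 3 contain Tserunyan's theorem and extend it to hypergraphs. By part 2, the hypothesis cannot be weakened for any filter on $\mathbb N$ or on a countable group.

The gain is strict even for the Fréchet filter on $\mathbb N$, which is a ∂-filter. In Section 4 we determine all its Ramsey sets. They include the primes, and also a set that is not even 2-differentiable.

For nonempty $A$, put
$$\beta(A)=\sup\ \inf_{g\in A}|\langle e_g,f\rangle|^2,$$
where the supremum is over admissible families and vectors with $\|e_g\|,\|f\|\le1$. The van der Corput property says exactly that $\beta(A)=0$ for every positive $A$.

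A *cost* is a symmetric function $c:G^2\to[0,1]$ such that $\{c\le\delta\}$ is dense for every $\delta>0$. A *weight on $A$* is a real positive semidefinite matrix $Q$, indexed by a finite subset of $A$, whose entries sum to $1$. Put $c(Q)=\sum_{x,y}|Q_{xy}|\,c(x,y)$.

**Theorem B.** *For any filter on any semigroup and any nonempty $A$,*
$$\beta(A)=\sup_{\text{costs }c}\ \inf_{\text{weights }Q\text{ on }A}c(Q)\ \le\ \frac1{\omega(A)}.$$

Together with Theorem A, this contains Tserunyan's van der Corput lemma. The next theorem shows that general weights give van der Corput lemmas that cannot be obtained from cliques.

**Theorem C.** *There are Borel filters on $(\mathbb N,+)$, containing all cofinite sets, of the following kinds.*

1. *For each $r\in\{2,3,\dots,\infty\}$: a filter that has the van der Corput property and is not a ∂-filter, such that $\omega(A)\ge r$ for every positive $A$ and $\omega(L)=r$ for some large $L$.*
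2. *A filter for which every positive set is ∞-differentiable and the van der Corput lemma holds in all finite-dimensional Hilbert spaces, but fails in $\ell^2$.*

For $r=\infty$, every positive set is Ramsey although Tserunyan's theorem does not apply. For finite $r$, *no set is Ramsey*. Indeed, if a dense $E$ has no clique of length $r+1$ in $L$, then the dense graph $E\cap(L\times\mathbb N)$ has no clique of length $r+2$. Thus the implication "difference-Ramsey ⇒ van der Corput" of [T, Theorem 1.9] cannot be reversed. Part 2 shows that (∂2) cannot simply be deleted from her theorem or her corollary.

**Sources of ideas.** The proof of A(3) follows Tserunyan's recursion. Theorem B uses the standard duality behind Lovász's theta function [L] and the Kamae–Mendès France and Ruzsa criteria for van der Corput sets [KM, R]. Theorem C(2) is a filter analogue of Bourgain's set of recurrence that is not a van der Corput set [B]. Farhangi [Fa] recently sharpened Bourgain's theorem using forbidden distances in the cube, as we do here. Those results prescribe a set of differences $h$. Here a single filter must govern both $g$ and $h$, and the construction in Section 5 is designed to achieve this.

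## 2. Proof of Theorem A

**Part 1.** Player II chooses one large $H$ witnessing the density of all the relations. Suppose $h_1,\dots,h_j$ have been played. If they do not form an $H$-string, II plays $B_j=G$.

Otherwise, consider one of the relations $R\subseteq G^{k+1}$ and indices $j=i_k>\dots>i_0\ge0$. The tuple $(h_{i_1,i_0},\dots,h_{i_k,i_{k-1}})$ is an $H$-string. So the path with these steps lies in $R$ for a large set of starting points. Let $B_j$ be the intersection of these finitely many large sets.

Player I wins against this strategy, which yields a path $(x_n,\dots,x_0)$ in $A$. Its subsequence $(x_{i_k},\dots,x_{i_0})$ is the path with the steps above starting at $x_{i_k}\in B_{i_k}$. Hence it lies in $R$.

**Part 2.** One direction is part 1. For the other, suppose $A$ is not $n$-linked. Then II has a winning strategy, consisting of a large set $H$ and responses $\sigma(h_1,\dots,h_j)\in\mathcal F$. We encode this strategy in a single graph.

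Fix an injection $\iota:G\to\mathbb N$. For $a\in G$, let $S(a)$ be the set of tuples $(h_1,\dots,h_j)$, $1\le j\le n$, such that
$$\iota(h_{j,i})\le\iota(a)\qquad\text{for all }0\le i<j.$$
We have $h_{j,j-1}=h_j$ and $h_{j,i-1}=h_{j,i}h_i$. By left cancellation, these products determine the tuple, so $S(a)$ is finite. Therefore $B_a=\bigcap_{s\in S(a)}\sigma(s)$ is large, and
$$E=\{(g,ga):a\in H,\ g\in B_a\}$$
is dense.

Suppose $(x_n,\dots,x_0)$ is a clique of $E$ in $A$. For $i<j$ there is $a_{ji}\in H$ with $x_ja_{ji}=x_i$ and $x_j\in B_{a_{ji}}$. Put $h_j=a_{j,j-1}$. Left cancellation gives $a_{ji}=h_{j,i}$. So $\mathbf h$ is an $H$-string, and the clique is a path with steps $\mathbf h$.

For each $j\ge1$, choose $i<j$ maximizing $\iota(a_{ji})$. Then $(h_1,\dots,h_j)\in S(a_{ji})$, so $x_j\in\sigma(h_1,\dots,h_j)$. Thus I defeats $\sigma$ by playing $\mathbf h$, a contradiction. Hence $\omega(A)\le n$.

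**Part 3.** Given $H$, put $A_0=A$ and $H_0=H$. Player I maintains the following condition: $A_j$ is $(n-j)$-differentiable, and $H_j$ is absolutely $(n-j)$-thick for $A_j$. It holds for $j=0$ by (∂2).

For $j<n$, the condition provides $h_{j+1}\in H_j$ such that $\partial_{h_{j+1}}A_j$ is $(n-j-1)$-differentiable and $H_{j+1}:=\partial_{h_{j+1}}H_j$ is absolutely $(n-j-1)$-thick for it. After II responds, put $A_{j+1}=B_{j+1}\cap\partial_{h_{j+1}}A_j$. Only a small set has been removed, so the condition persists, by (∂1) and the definition of absolute thickness.

Finally, $A_n$ is positive, so we can pick $x_n\in A_n$. By downward induction, the path starting at $x_n$ has $x_j\in A_j$ for all $j$. Likewise, $h_j\in H_{j-1}$ gives $h_{j,i}\in H_i\subseteq H$ for all $i<j$. So I wins. ∎

## 3. Proof of Theorem B

Let $J$ denote an all-ones matrix.

**The bound $\beta(A)\le\sup_c\inf_Qc(Q)$.** Let $(e_g)$ be admissible, with $\|e_g\|,\|f\|\le1$ and $\eta=\inf_A|\langle e_g,f\rangle|>0$. Then $c(x,y)=|\langle e_x,e_y\rangle|$ is a cost. For $x\in A$, choose a scalar $\alpha_x$ with $|\alpha_x|\le1$ and $\langle\alpha_xe_x,f\rangle=\eta$. For every finitely supported real vector $t$ on $A$,
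$$\eta^2\Big(\sum_xt_x\Big)^2\le\Big\|\sum_xt_x\alpha_xe_x\Big\|^2 .$$
Any weight $Q$ is a sum of matrices $tt^{\mathsf T}$. Summing these inequalities gives
$$\eta^2\le\sum_{x,y}Q_{xy}\langle\alpha_xe_x,\alpha_ye_y\rangle\le c(Q).$$

**The reverse bound.** Fix a cost $c$ and put $\varepsilon=\inf_Qc(Q)$. We claim that on every finite nonempty subset of $A$ there is a real symmetric matrix $Z$ with $|Z_{xy}|\le c(x,y)$ and $Z-\varepsilon J\succeq0$.

Otherwise, strictly separate the compact convex set $\{Z:|Z_{xy}|\le c(x,y)\}$ from the closed convex set $\{\varepsilon J+K:K\succeq0\}$. This gives a symmetric $Q$ with
$$\sum_{x,y}|Q_{xy}|c(x,y)<\varepsilon\sum_{x,y}Q_{xy}+\operatorname{tr}(QK)\qquad\text{for all }K\succeq0 .$$
This forces $Q\succeq0$. Taking $K=0$ shows that $\sum Q_{xy}>0$. Normalizing $Q$ gives a weight with $c(Q)<\varepsilon$, a contradiction.

By Tychonoff's theorem there is such a $Z$ on all of $A\times A$. Write $Z_{xy}-\varepsilon=\langle u_x,u_y\rangle$ for vectors $u_x$ in a Hilbert space, and adjoin a unit vector $f$ orthogonal to them. Put $e_x=\sqrt\varepsilon f+u_x$ on $A$, and $e_x=0$ elsewhere. Then $|\langle e_x,e_y\rangle|\le c(x,y)$ for all $x,y$. So the family is admissible and has norms at most $1$. Hence $\beta(A)\ge\varepsilon$.

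**The bound by $1/\omega(A)$.** Let $y_1,\dots,y_m\in A$ be a clique of $\{c\le\delta\}$, and put $t=\frac1m\sum_i\mathbf 1_{y_i}$. The weight $tt^{\mathsf T}$ satisfies $c(tt^{\mathsf T})\le1/m+\delta$. Such a clique exists for every finite $m\le\omega(A)$ and every $\delta>0$. ∎

## 4. Concrete forms of Theorem A

A filter is *invariant* if $Bh^{-1}$ is large for every large $B$ and every $h$. It is *almost invariant* if, for every large $B$, this holds for a large set of $h$. Let $A[\mathbf h]$ be the set of starting points of paths in $A$ with steps $\mathbf h$. This is an intersection of $n+1$ translates of $A$, whereas $n$-differentiability involves $2^n$ translates.

**Proposition 1.**

(a) *If $\mathcal F$ is almost invariant and $\exists^{\mathcal F}h_1\cdots\exists^{\mathcal F}h_n$ such that $A[\mathbf h]$ is positive, then $A$ is $n$-linked.*

(b) *If $\mathcal F$ is invariant, then $A$ is $n$-linked if and only if, for every large $H$, some $H$-string $\mathbf h$ of length $n$ has $A[\mathbf h]$ positive.*

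*Proof.* (a) Give $G^m$ the filter defined by $\forall^{\mathcal F}y_1\cdots\forall^{\mathcal F}y_m$. By almost invariance and induction, $\{y:y_j\cdots y_i\in B\}$ is large whenever $B\in\mathcal F$ and $i\le j$. So, given a large $H$, the set
$$\{(h_1,\dots,h_n,g):\mathbf h\text{ is an }H\text{-string},\ g\in A[\mathbf h]\}$$
is positive. In round $j$, player I chooses $h_j$ so that the corresponding section of the current set is positive. After II plays $B_j$, intersect this section with the large set defined by $gh_{n,j}\in B_j$, or by $g\in B_n$ if $j=n$. At the end a positive set of $g$ remains, and any such $g$ starts a winning path.

(b) If such a string exists, I plays it. The positive set $A[\mathbf h]$ meets the large set $B_n\cap\bigcap_{1\le j<n}B_jh_{n,j}^{-1}$, so I wins. If some large $H$ has no such string, II plays that $H$. Should I produce an $H$-string $\mathbf h$, II wins with $B_n=G\setminus A[\mathbf h]$. ∎

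**Corollary 2.** *For the Fréchet filter on $\mathbb N$ and an infinite set $A=\{a_1<a_2<\cdots\}$, the following are equivalent:*

(i) *$A$ is Ramsey;*

(ii) *$\beta(A)=0$;*

(iii) *$\liminf_i(a_{i+m}-a_i)<\infty$ for every $m$.*

*Proof.* Theorem B gives (i)⇒(ii).

Suppose (iii) fails for $m$. Let $e_{a_i}$ be the standard basis vector of $\mathbb C^m$ with index $i\bmod m$, and put $e_g=0$ off $A$. For each $h$, we have $\langle e_g,e_{g+h}\rangle=0$ for all sufficiently large $g$. Testing against $m^{-1/2}(1,\dots,1)$ gives $\beta(A)\ge1/m$, so (ii) fails.

Now assume (iii), and fix $n$ and $M$. By pigeonhole, infinitely many of the paths $(a_i,a_{i+M},\dots,a_{i+nM})$ have the same steps. These steps form an $[M,\infty)$-string. Proposition 1(b) and Theorem A give (i). ∎

For the primes, (iii) is the theorem of Maynard [M], also obtained by Tao. So the primes are Ramsey.

The set $\{2^m+2^i:0\le i<m\}$ also satisfies (iii), but it is not 2-differentiable. To see this, fix $h,h'\ge1$ and suppose that $g,g+h,g+h',g+h+h'$ belong to it. If $g$ is large, the four numbers have the same $m$. Then $2^i+2^l=2^j+2^{j'}$ with $l>j,j'$, which is impossible.

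**Remark 3 (countability is needed in A(2)).** This example is in the spirit of the thin-set examples of [PS]. Let $K$ be a field of characteristic $0$ and size $\aleph_\omega$. Let $G$ be free abelian on symbols $z_{n,q}$ and $u_{n,i,y}$, where $1\le i\le n$, $y\in K$, and $q\in K[X]$ has degree at most $2$. Use the Fréchet filter, and let $A$ consist of the points $x_{n,q,i}=z_{n,q}+u_{n,i,q(i)}$.

The differences among three distinct points of $A$ determine the relevant pairs $(n,q)$, either through the $z$-terms or through three values of $q$. So every three-point set has only finitely many translates in $A$. By Proposition 1(b) with $H=G\setminus\{0\}$, the set $A$ is not 2-linked.

Now let $E$ be dense. Take $n$ so large that none of the finitely many exceptional differences $h$ involves a symbol $u_{n,i,y}$. For $i<j$, the set $S_{ij}=\{q:\neg E(x_{n,q,i},x_{n,q,j})\}$ is finite on every line with direction $(X-i)(X-j)$, since the difference of the two points is constant along such a line.

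The Kuratowski–Sierpiński theorem [K] says that if $|K|\ge\aleph_{m-1}$, then $K^m$ is not a union of $m$ sets of which the $l$-th is finite on every line parallel to the $l$-th axis. Apply it to the preimages of the $S_{ij}$ under $(t_{ij})\mapsto\sum t_{ij}(X-i)(X-j)$. Some $q$ lies in no $S_{ij}$, and it gives a clique of length $n$. So $A$ is Ramsey.

## 5. Building a filter from finite graphs

Fix finite simple graphs $\Gamma_1,\Gamma_2,\dots$, each with at least one edge, on vertex sets $V_k=\{1,\dots,|V_k|\}$. We build a set $L\subseteq\mathbb N$ out of copies of the Cartesian products $\Gamma_1\square\cdots\square\Gamma_\ell$. The differences along their edges will themselves lie in $L$.

### Types and scales

A *type* is a finite word $\tau$ in the alphabet $\mathbb N$, and $\tau k$ denotes $\tau$ followed by $k$. We define finite nonempty sets $D_\tau\subseteq\mathbb N$ and integers $b_{\tau k}$ and $C_\tau$ by recursion. Start with $D_\varnothing=\{1\}$ and $C_\varnothing=1$.

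Given $D_\tau$ and $k$, choose $b=b_{\tau k}\ge2$ so that the numbers
$$d(b^v-b^u)\qquad(d\in D_\tau,\ u<v\text{ in }V_k)\tag{1}$$
are distinct for distinct triples $(d,u,v)$. This is possible because they are finitely many distinct polynomials in $b$. Let $D_{\tau k}$ consist of the numbers (1) for which $uv$ is an edge of $\Gamma_k$. Put $C_{\tau k}=C_\tau b^{|V_k|}$. Then $D_\tau\subseteq[1,C_\tau]$ for every $\tau$.

### Formal points

Let $(X_\tau)$ be the smallest family of sets closed under this rule:

> If $\ell\ge0$, $t=(a_1,\dots,a_\ell)$ with $a_k\in X_{\tau k}$, and $v\in V_1\times\dots\times V_\ell$, then $(\tau,t,v)\in X_\tau$.

The case $\ell=0$ starts the recursion, so each $X_\tau$ is nonempty. Its elements are finite expressions, so it is countable. Let $T_\tau$ be the set of all sequences $t$ as in the rule.

Work in the free abelian group on generators $z_{\tau,t}$, for all $\tau$ and $t\in T_\tau$. We say that $z_{\tau,t}$ has type $\tau$. Define recursively
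$$[\tau,t,v]=z_{\tau,t}+\sum_{k=1}^\ell b_{\tau k}^{\,v_k}[a_k].$$
By induction, every generator other than $z_{\tau,t}$ that occurs here has a type $\rho$ properly extending $\tau$. It comes from only one summand, determined by the letter following $\tau$ in $\rho$. Again by induction, its coefficient is positive and at most $C_\rho/C_\tau$.

Put
$$\Lambda=\{d[x]:\tau\text{ a type},\ d\in D_\tau,\ x\in X_\tau\}.$$
In any element of $\Lambda$, a generator of type $\rho$ has coefficient in $[0,C_\rho]$.

The element $d[\tau,t,v]$ contains a unique generator of shortest type. This is its *root* $z_{\tau,t}$, which has coefficient $d$. The root of $[a_k]$ has coefficient $db_{\tau k}^{v_k}$ in it. So the element determines $\tau,t,d,v$. Each generator is the root of only finitely many elements of $\Lambda$.

### Transfer to ℕ

List the generators as $z_1,z_2,\dots$, with types $\rho_1,\rho_2,\dots$. Define a homomorphism $\pi$ to $\mathbb Z$ by choosing integers
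$$\pi(z_i)>2\sum_{j<i}C_{\rho_j}\pi(z_j).$$
Then $\pi$ does not vanish on any nonzero element whose $i$-th coefficient has absolute value at most $2C_{\rho_i}$ for all $i$. Consequently $\pi$ is injective on $\Lambda$, and for $\xi,\mu,\nu\in\Lambda$,
$$\pi(\xi)+\pi(\mu)=\pi(\nu)\ \Longrightarrow\ \xi+\mu=\nu.\tag{2}$$

Put $L=\pi(\Lambda)\subseteq\mathbb N$. It is the disjoint union of the *blocks*
$$P(\tau,d,t)=\{d\,\pi[\tau,t,v]:v\in V_1\times\dots\times V_{|t|}\},$$
and $v$ serves as a coordinate vector on each block.

A *line in direction $k$* is a subset of a block obtained by varying only $v_k$. It has the form
$$\{g_0+d\,b_{\tau k}^{\,u}\,\pi[a_k]:u\in V_k\}.\tag{3}$$
Two points are *adjacent* if they lie on a line in some direction $k$ and their $k$-th coordinates form an edge of $\Gamma_k$. Two or more pairwise adjacent points lie on a single line, since otherwise two of them would differ in two coordinates.

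**Lemma 4.** *Fix $h\in L$. For all but finitely many $g$ with $g,g+h\in L$, the points $g$ and $g+h$ are adjacent.*

*Proof.* Let $\xi,\mu,\nu\in\Lambda$ correspond to $g,h,g+h$. By (2), $\xi+\mu=\nu$. After excluding finitely many $g$, neither the root of $\xi$ nor the root of $\nu$ occurs in $\mu$. Each of these roots then has the same coefficient in $\xi$ as in $\nu$. A root is the unique generator of shortest type, so the two roots coincide.

Thus $\xi=d[\tau,t,v]$ and $\nu=d[\tau,t,w]$ for the same $\tau,t,d$, and
$$\mu=\sum_k d\big(b_{\tau k}^{\,w_k}-b_{\tau k}^{\,v_k}\big)[a_k].$$
The generators of shortest type in this sum are the roots of those $[a_k]$ with $v_k\ne w_k$. Since $\mu\in\Lambda$, there is exactly one such $k$, and $d(b_{\tau k}^{w_k}-b_{\tau k}^{v_k})\in D_{\tau k}$. In particular $v_k<w_k$. As the numbers (1) are distinct, $v_kw_k$ is an edge. ∎

### The filter

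Call $S\subseteq T_\tau$ *nowhere dense* if every $s\in T_\tau$ has an extension none of whose extensions lies in $S$. Here a sequence counts as an extension of itself. Finite sets are nowhere dense, and so are finite unions of nowhere dense sets. The set $T_\tau$ is not.

Declare $A\subseteq\mathbb N$ *small* if, for all $\tau$, all $d\in D_\tau$ and all rational $\varepsilon>0$, the set
$$\{t\in T_\tau:|A\cap P(\tau,d,t)|\ge\varepsilon|P(\tau,d,t)|\}$$
is nowhere dense. The small sets form a proper ideal containing $\mathbb N\setminus L$ and all finite sets. Let $\mathcal F$ be the dual filter. It is Borel, since every quantifier in its definition ranges over a countable set.

**Lemma 5.** *For every positive $A$ there are $\varepsilon>0$ and $k_0$ with the following property. For every $k\ge k_0$ and every dense graph $E$, there is an increasing map $\varphi:V_k\to\mathbb N$ such that*

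- *$E(\varphi(u),\varphi(v))$ holds for every edge $uv$ of $\Gamma_k$ with $u<v$;*
- *$|\varphi^{-1}(A)|\ge\varepsilon|V_k|$.*

*Proof.* Since $A$ is positive, there are $\tau$, $d\in D_\tau$, $\varepsilon>0$ and $s\in T_\tau$ such that every extension of $s$ has a further extension $t$ for which $A$ has density at least $2\varepsilon$ in $P(\tau,d,t)$. Put $k_0=|s|+1$. Fix $k\ge k_0$ and a dense $E$, and let
$$H=\{h:\forall^{\mathcal F}g\ E(g,g+h)\}\in\mathcal F .$$

*Choosing the differences.* The set $\mathbb N\setminus H$ is small and $D_{\tau k}$ is finite. So there is $t'\in T_{\tau k}$ such that $\mathbb N\setminus H$ has density less than $1/|D_{\tau k}|$ in $P(\tau k,d',t')$ for every $d'\in D_{\tau k}$. By a union bound, some coordinate vector $w$ gives a point $a=(\tau k,t',w)\in X_{\tau k}$ with
$$d'\pi[a]\in H\qquad\text{for all }d'\in D_{\tau k}.$$
Hence the following set is small:
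$$Y=\{g:\neg E(g,g+d'\pi[a])\text{ for some }d'\in D_{\tau k}\}.$$

*Choosing the block.* Extend $s$ to a sequence of length $k$ with last entry $a$. Since $Y$ is small, we can extend further so that $Y$ has density less than $\varepsilon/|V_k|$ in $P(\tau,d,t)$ for every subsequent extension $t$. Among these, choose $t$ so that $A$ has density at least $2\varepsilon$ in $P=P(\tau,d,t)$.

*Choosing the line.* Partition $P$ into lines in direction $k$. The lines meeting $Y$ cover fewer than $\varepsilon|P|$ points. So the remaining lines contain more than $\varepsilon|P|$ points of $A$, and one of them contains at least $\varepsilon|V_k|$ points of $A$.

Let $\varphi$ parametrize this line as in (3). For an edge $uv$ with $u<v$, we have $\varphi(v)-\varphi(u)=d'\pi[a]$ for some $d'\in D_{\tau k}$. Since $\varphi(u)\notin Y$, we get $E(\varphi(u),\varphi(v))$. ∎

**Lemma 6.** *If no $\Gamma_k$ contains $K_{r+1}$, then $\omega(L)\le r$. Whatever the graphs $\Gamma_k$ are, $\mathcal F$ is not a ∂-filter.*

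*Proof.* Let $E$ consist of all adjacent pairs and all pairs outside $L^2$. By Lemma 4, $E$ is dense. A clique of $E$ in $L$ of length at least $2$ lies on one line, so it gives a complete subgraph of the same size in some $\Gamma_k$. This proves the first claim.

Suppose $\mathcal F$ is a ∂-filter. The set $\mathbb N$ is 2-differentiable, so $L$ is too, by (∂1). By (∂2), $L$ is absolutely 2-thick for $L$. So there are $h\in L$ and $h'\in\partial_hL$ such that $\partial_{h'}\partial_hL$ is positive, hence infinite.

Thus $h,h',h+h'\in L$. By Lemma 4, for sufficiently large $g\in\partial_{h'}\partial_hL$, each of the triples
$$\{g,\ g+h,\ g+h+h'\},\qquad\{g,\ g+h',\ g+h+h'\}$$
is pairwise adjacent. The triples share two points, so they lie on the same line. By (3), this gives $b^i+b^l=b^j+b^{j'}$ with $b\ge2$ and $l>j,j'$, which is impossible. ∎

For a regular graph, let $W$ be its adjacency matrix divided by the degree, and let $-\lambda$ be the least eigenvalue of $W$. The next argument is a version of Hoffman's eigenvalue bound.

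**Lemma 7.** *If some subsequence of the $\Gamma_k$ consists of regular graphs with $\lambda\to0$, then $\mathcal F$ has the van der Corput property.*

*Proof.* Let $A$ be positive, and take $\varepsilon,k_0$ from Lemma 5. Fix a cost $c$ and $\delta>0$. Choose $k\ge k_0$ such that $\Gamma_k$ is regular with $\lambda\le\delta$, and put $N=|V_k|$.

Apply Lemma 5 to $E=\{c\le\delta\}$ and identify $V_k$ with its image. Then $c\le\delta$ on the edges of $\Gamma_k$, and $U=A\cap V_k$ has at least $\varepsilon N$ elements.

The matrix $Q=W+\lambda I$ is positive semidefinite, and the constant vector is an eigenvector with eigenvalue $1+\lambda$. Hence $Q-J/N\succeq0$. It follows that
$$\sum_{x,y\in U}Q_{xy}\ge\frac{|U|^2}N\ge\varepsilon^2N,\qquad
\sum_{x,y\in U}|Q_{xy}|\,c(x,y)\le N(\delta+\lambda)\le2\delta N.$$
The normalized restriction of $Q$ to $U$ is therefore a weight on $A$ of cost at most $2\delta/\varepsilon^2$. Since $c$ and $\delta$ were arbitrary, Theorem B gives $\beta(A)=0$. ∎

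## 6. Proof of Theorem C

### Part 1

For $r=\infty$, take $\Gamma_k=K_{k+1}$, for which $\lambda=1/k$. Lemma 5 shows that every positive set is Ramsey. Lemmas 6 and 7 give the other assertions.

Now let $r$ be finite. For an odd prime $p\equiv2\pmod3$, consider the Cayley graph of $\mathbb F_p^2$ with connection set $\{\pm(x,x^2):x\ne0\}$. Its degree is $2(p-1)$.

This graph is triangle-free. A triangle would give nonzero $x,y,z$ satisfying one of two systems.

- If $x+y=z$ and $x^2+y^2=z^2$, then $2xy=0$, which is impossible.
- If $x+y+z=0$ and $x^2+y^2+z^2=0$, then $x^2+xy+y^2=0$. So $x/y$ has multiplicative order $3$, which is impossible because $3\nmid p-1$.

The eigenvalues of its adjacency matrix are
$$2\operatorname{Re}\sum_{x\ne0}e^{2\pi i(sx+tx^2)/p}\qquad(s,t\in\mathbb F_p).$$
By the quadratic Gauss sum estimate they are at least $-2(\sqrt p+1)$. So $\lambda\le(\sqrt p+1)/(p-1)$. For odd $k$, let $\Gamma_k$ run through these graphs with $p\to\infty$.

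For even $k$ we use a theorem of Erdős and Rogers [ER]: for every $r\ge2$ and $\eta>0$, there is a finite $K_{r+1}$-free graph in which every set containing at least an $\eta$ fraction of the vertices contains $K_r$. Let $\Gamma_k$ be such a graph with $\eta=1/k$.

Lemma 7 gives the van der Corput property. Lemma 5, applied with large even $k$, gives $\omega(A)\ge r$ for every positive $A$. By Lemma 6, $\omega(L)\le r$ and $\mathcal F$ is not a ∂-filter.

### Part 2

Let $p=p_k$ be the $k$-th odd prime. The vertices of $\Gamma_k$ are the vectors of even weight in $\{0,1\}^{3p}$, numbered arbitrarily. Two vertices are adjacent when their Hamming distance is $2p$.

*Independent sets are small.* We use the polynomial form of the Frankl–Wilson argument [FW]. All distances are even and at most $3p$. So in an independent set $I$, no distance between distinct points is divisible by $p$.

For $y\in I$, the function $w\mapsto1-\operatorname{dist}(y,w)^{p-1}$ is given on the cube by a multilinear polynomial over $\mathbb F_p$ of degree less than $p$. On $I$ it is the indicator of $y$. These polynomials are therefore linearly independent, and
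$$\frac{|I|}{|V_k|}\le2^{1-3p}\sum_{i<p}\binom{3p}i\longrightarrow0 .\tag{4}$$

*Differentiability.* Suppose a positive set $A$ is not 1-differentiable. Then $\mathbb N^2\setminus A^2$ is a dense graph. Lemma 5 gives independent sets of density at least $\varepsilon$ in $\Gamma_k$ for all large $k$, contradicting (4). So every positive set is 1-differentiable. By induction on $n$, every positive set is $n$-differentiable for all $n$. In particular (∂1) holds.

*Finite dimensions.* Suppose a bounded family $(e_g)$ in a finite-dimensional Hilbert space does not tend to $0$ along $\mathcal F$. By compactness, there is $y\ne0$ such that $A=\{g:\|e_g-y\|\le\|y\|/4\}$ is positive. For $g\in\partial_hA$ we have $|\langle e_g,e_{g+h}\rangle|\ge\frac7{16}\|y\|^2$. Since $\partial_hA$ is positive for a positive set of $h$, the family is not admissible.

*Infinite dimensions.* To a vertex $y$ of $\Gamma_k$ assign the unit vector $u_y=(3p)^{-1/2}((-1)^{y_i})_{i\le3p}$. If $y$ and $w$ are adjacent, then $\langle u_y,u_w\rangle=-1/3$. Work in the separable Hilbert space
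$$\mathbb Cf\ \oplus\ \bigoplus_{\ell\ge0}\big(\mathbb C^{3p_1}\otimes\dots\otimes\mathbb C^{3p_\ell}\big),\qquad\|f\|=1 .$$
For $g\in L$ with block coordinates $(v_1,\dots,v_\ell)$, put
$$e_g=f+\sqrt3\;u_{v_1}\otimes\dots\otimes u_{v_\ell},$$
and put $e_g=0$ for $g\notin L$. Then $\|e_g\|\le2$, and the vectors at adjacent points have inner product $1+3(-1/3)=0$.

By Lemma 4, for every $h\in L$ we have $\langle e_g,e_{g+h}\rangle=0$ for all but finitely many $g$. So the family is admissible. But $\langle e_g,f\rangle=1$ on the large set $L$, so the van der Corput property fails. ∎
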